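\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sa}{\mathsf a}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Rough contact forms and the magnetic Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the local Weyl counting function and the eta invariant of the semi-classical magnetic Dirac operator depend on the regularity of the potential, for an arbitrary metric in dimension $2m+1$. For a $C^1$ contact form the counting function is $O(h^{-m})$. For a $C^{1,\alpha}$ contact form the eta invariant is $O(h^{-m})$, $O(h^{-m}|\log h|)$ or $O(h^{-m-1/2+\alpha})$, according as $\alpha$ is above, equal to or below $\frac12$, and each order is attained. For an arbitrary $C^{1,\alpha}$ one form both quantities are $O(h^{-m-(1-\alpha)/(2+\alpha)})$, and this exponent is optimal.
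\end{abstract}

\maketitle

\section{Introduction}

Sharp remainders in semi-classical Weyl laws are usually obtained by following the classical dynamics for a time independent of $h$ \cite{DS}. This needs some smoothness, and the case of irregular coefficients has its own literature (see \cite{Iv,Mi} for magnetic Schr\"odinger operators). We consider the same question for the magnetic Dirac operator near energy zero, where the relevant dynamics is a Reeb flow. The sharp Weyl bound turns out to survive when the Reeb field is merely continuous, so that there need be no flow at all. The eta invariant, in contrast, has a threshold at half a derivative of the magnetic field.

To fix the setting, let $(X,g)$ be a closed Riemannian spin manifold of dimension $n=2m+1\ge3$ with spin bundle $S$, and let $A_0$ be a unitary connection on a Hermitian line bundle $L$. These data are smooth and otherwise arbitrary. A real one form $a$ of class $C^1$ determines the operators
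\[
D_h=hD_{A_0}+ic(a),\qquad 0<h\le1,
\]
on $S\otimes L$. We study the number $N(-ch,ch)$ of eigenvalues in $(-ch,ch)$ and the eta invariant $\eta_h$. For non-smooth $a$ the latter is defined through the spectral flow, see Section~\ref{s:inv}. Savale \cite[Theorem 1.2]{S17} proved that
\begin{equation}\label{savale}
N(-ch,ch)=O(h^{-m}),\qquad \eta_h=O(h^{-m})
\end{equation}
if $a$ is a smooth contact form and $g$ is suitable, meaning that the ratios of the non-zero eigenvalues of $da$ are constant on $X$. We replace these hypotheses by the following ones.

\begin{defn}
A \emph{modulus} is a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(s)\ge s$ for $s\le1$. For $M\ge\omega(1)$, let $\cA(\omega,M)$ be the set of $C^1$ one forms with $|a|,|da|\le M$ and
\[
|da(x)-da(x')|\le\omega(\operatorname{dist}(x,x')),
\]
the comparison being by parallel transport along shortest geodesics. We call $a$ \emph{non-degenerate} if $(da)^m$ has no zeros.
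\end{defn}

Every $C^1$ form lies in such a class, and for a $C^{1,\alpha}$ form one can take $\omega(s)=Ms^\alpha$. Contact forms are non-degenerate. Put
\[
I_\omega(h)=\int_{\sqrt h}^1\frac{\omega(s)^2}{s^2}\,ds,\qquad
V=\frac1{(2\pi)^{m+1}m!}\int_X|(da)^m|\,dx .
\]

\begin{thm}\label{T1}
Let $a\in\cA(\omega,M)$ be non-degenerate. For every $c>0$, as $h\to0$,
\[
N(-ch,ch)=O(h^{-m}),\qquad \eta_h=O\big(h^{-m}I_\omega(h)\big).
\]
In particular $\eta_h=o(h^{-m-1/2})$ always, and for $a\in C^{1,\alpha}$
\begin{equation}\label{three}
\eta_h=\begin{cases}O(h^{-m}),&\alpha>\frac12,\\ O(h^{-m}|\log h|),&\alpha=\frac12,\\ O(h^{-m-\frac12+\alpha}),&\alpha<\frac12.\end{cases}
\end{equation}
Moreover, with $C$ independent of $c$,
\begin{equation}\label{weyl}
\limsup_{h\to0}\,|h^mN(-ch,ch)-2cV|\le C .
\end{equation}
\end{thm}

If $da$ is allowed to degenerate, the threshold moves to Lipschitz fields. Set
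\[
\gamma=\frac{1-\alpha}{2+\alpha}.
\]

\begin{thm}\label{T2}
Let $a$ be any one form of class $C^{1,\alpha}$, $0<\alpha\le1$. For every $c>0$,
\[
N(-ch,ch)+|\eta_h|=O(h^{-m-\gamma}).
\]
In particular \eqref{savale} holds for every $C^{1,1}$ one form and every metric.
\end{thm}

Apart from $c$ and $(X,g,A_0)$, the constants depend only on $\omega,M,\min|(da)^m|$ in Theorem~\ref{T1}, and only on $\alpha,\|a\|_{C^{1,\alpha}}$ in Theorem~\ref{T2}. So both theorems are also uniform statements about smooth, possibly $h$-dependent, forms.

By \eqref{weyl}, the order $h^{-m}$ of $N(-ch,ch)$ is attained by every non-degenerate form once $c$ is large. For $\eta_h$ it is attained on circle bundles \cite{S14,S17}. The remaining exponents are optimal too.

\begin{thm}\label{T3}
\begin{enumerate}
\item Let $0<\alpha\le\frac12$ and let $a_*$ be a smooth contact form. Let $g$ be Euclidean in some chart in which $da_*=\sum_j dy_{2j-1}\wedge dy_{2j}$. Then there are contact forms $a\in C^{1,\alpha}$, arbitrarily $C^1$-close to $a_*$, for which the $O$ in \eqref{three} cannot be replaced by $o$.
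\item Let $0<\alpha<1$ and let $g$ be arbitrary. There is $c_0>0$ such that, for small $h$,
\[
\sup\{|\eta_h|:\|a\|_{C^{1,\alpha}}\le1\}\ge c_0h^{-m-\gamma}.
\]
\item Let $0<\alpha<1$, $c>0$, and let $g$ be flat on some open set. There is $a\in C^{1,\alpha}$ such that $N(-ch,ch)\ge h^{-m-\gamma}|\log h|^{-m-1}$ along a sequence $h\to0$.
\end{enumerate}
\end{thm}

We do not know whether the logarithm in (3) can be removed.

The proofs use no normal form. Near a non-degenerate point, states of low energy have their spin aligned with the kernel of $da$. This is a positive commutator estimate of Mourre type \cite{Mo}, and it is stable under $C^0$-small changes of the field. It lets us continue the resolvent across the real axis. We then expand local traces to second order around a constant field, where reflection symmetries remove the first order terms, and integrate the result along a smoothing of $a$. The continuation by an exponential weight is the idea of \cite[Section 6]{S17}, after \cite[Chapter 12]{DS}. There it is applied to a Birkhoff normal form, whose construction uses smoothness and suitability. Smoothing of coefficients is a standard device for irregular operators \cite{Iv}.

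The problem originates in Taubes's asymptotics for the spectral flow \cite{T1,T2}. By \eqref{aps} below, the spectral flow from $D_{A_0}$ to $h^{-1}D_h$ equals
\[
\frac{h^{-m-1}}{(2\pi)^{m+1}(m+1)!}\int_Xa\wedge(da)^m+\tfrac12\eta_h+O(h^{-m}+\dim\ker D_h),
\]
so our theorems give the optimal remainders there. Contact three-manifolds were studied by Tsai \cite{Ts}. For general smooth $a$, Savale \cite{S14} proved $\eta_h=o(h^{-m-1/2})$, and Dai and Li \cite{DL} treat bundles of higher rank. For smooth contact forms and strongly suitable metrics, the limit of $h^m\eta_h$ is found in \cite{S18,S22} under dynamical hypotheses. For $C^4$ fields on $\R^3$, Erd\H os and Solovej \cite{ES} bound the density of zero modes linearly in the field strength. Their local length scales are the model for the point-dependent scale in our proof of Theorem~\ref{T2}.

Section~\ref{s:pre} collects standard facts. Section~\ref{s:res} treats a model operator on $\R^n$, and Section~\ref{s:loc} derives the local trace expansion from it. The three theorems are proved in Section~\ref{s:asy}.

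\section{Preliminaries}\label{s:pre}

Put $r=1/h$, $\sigma=ic$ and
\[
D=D[a]=D_{A_0}+r\sigma(a),\qquad B=r\,da .
\]
The eigenvalues of $B(x)$ are $0$ and $\pm ib_j(x)$, with $b_1\ge\dots\ge b_m\ge0$. In an orthonormal frame $e_0,\dots,e_{2m}$ the $\sigma_j=\sigma(e_j)$ are anticommuting Hermitian involutions, and the $\Gamma_j=i\sigma_{2j-1}\sigma_{2j}$ are commuting ones. We orient $X$ so that $\sigma_0=\Gamma_1\cdots\Gamma_m$ in positive frames, and define the one form
\[
\cJ(B)=\frac{*B^m}{(2\pi)^{m+1}m!}.
\]

\subsection{Spectral invariants}\label{s:inv}

For a Schwartz function $\phi$ and $\lambda>0$, define the density $e^\lambda_\phi$ and the current $J^\lambda_\phi$ by
\[
e^\lambda_\phi(x)=\tr\phi(D/\lambda)(x,x),\qquad
\langle\beta,J^\lambda_\phi(x)\rangle=\lambda^{-1}\tr\big[\sigma(\beta)\phi(D/\lambda)(x,x)\big].
\]
We write $\cE^\lambda_\phi=J^\lambda_\phi-\cJ(B)\int\phi$.

Let $\bar\eta=\frac12(\eta+\dim\ker)$. For a smooth path $a(t)$ of smooth forms with spectral flow $\mathrm{sf}$, the variation formula of \cite{APS,BF} reads
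\begin{gather}
\bar\eta(D[a(1)])-\bar\eta(D[a(0)])=\mathrm{sf}-\int_0^1\mathcal C(a,\dot a)\,dt,\label{aps}\\
\mathcal C=\lim_{u\to0}\sqrt{\tfrac u\pi}\,\Tr\big[r\sigma(\dot a)e^{-uD^2}\big]
=\int_X\langle r\dot a,\cJ(B)\rangle+\sum_{j<m}\int_Xr\dot a\wedge B^j\wedge\Omega_j.\notag
\end{gather}
The $\Omega_j$ are fixed smooth forms coming from $\hat A(X)\,\mathrm{ch}(L,A_0)$. The constant in the leading term can be read off from \eqref{const} below. For $a\in C^1$ we take \eqref{aps}, along the path $ta$, as the definition of $\eta$.

Let $\cP$ be the space of Schwartz functions with Fourier transform supported in $[-1,1]$. Every bounded, rapidly decreasing function has a majorant in $\cP$: convolve its local supremum with a large non-negative element of $\cP$. Fix a real even $\psi\in\cP$ with $\int\psi=2$, and put
\[
f(s)=\int_0^s\psi,\qquad \varphi(s)=f(s)-f(s/2).
\]
Then $\varphi\in\cP$ is odd. Fix also $\varphi_+\in\cP$ with $\varphi_+\ge|\sgn-f|+1_{[-1,1]}$. The regularized invariant
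\[
\eta^\lambda[a]=\eta(D)-\Tr\big[\sgn D-f(D/\lambda)\big]
\]
has no jumps. For $|da|\le M$ it satisfies
\begin{align}
\eta^\lambda-\eta^{2\lambda}&=\Tr\varphi(D/\lambda),\label{dyadic}\\
\frac{d}{dt}\eta^\lambda[a(t)]&=\int_X\langle r\dot a,\cE^\lambda_\psi\rangle+O(r^m\|\dot a\|_\infty).\label{var}
\end{align}

For fixed $r$, the quantities $\eta^\lambda$ and $\Tr\phi(D/\lambda)$ are continuous under uniform convergence of $a$ and $da$. In such a limit $N$ is lower semicontinuous, and $\eta$ jumps by at most the dimension of the limiting kernel. Hence it suffices to prove the upper bounds for smooth $a$, with the stated dependence of the constants.

\subsection{The magnetic Dirac operator on $\R^n$}\label{s:flat}

In suitable positive coordinates a constant field is $B_0=\sum_jb_j\,dy_{2j-1}\wedge dy_{2j}$. Given a smooth real one form $\sa$, let $\Pi_j$ be the components of $-id+\frac12\iota_yB_0+\sa$, and put
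\[
\sD_\sa=\sum_j\sigma_j\Pi_j .
\]
This operator is essentially self-adjoint on $C_c^\infty$, and $e^{it\sD_\sa}$ has unit propagation speed \cite{Ch}. With $\mathsf B=B_0+d\sa$,
\begin{equation}\label{lich}
\sD_\sa^2=\sum_j\Pi_j^2-i\sum_{j<k}\mathsf B_{jk}\sigma_j\sigma_k .
\end{equation}

The diagonal of the kernel of $\phi(\sD_\sa)$ depends only on $\mathsf B$, and its trace is covariant under rigid motions. Since $n$ is odd, an orientation reversing isometry conjugates $\sD_\sa$ to \emph{minus} the operator with the transformed potential. For $y\mapsto-y$ the conjugation does not act on the spinors. In particular $\tr\phi(\sD_0)(y,y)=0$ for odd $\phi$.

Mehler's formula \cite[Section 4.2]{BGV} gives
\begin{equation}\label{mehler}
e^{-t\sD_0^2}(y,y)=(4\pi t)^{-1/2}\prod_j\frac{b_je^{tb_j\Gamma_j}}{4\pi\sinh tb_j}.
\end{equation}
Its trace against $\sigma_0$ is $(4\pi t)^{-1/2}\prod_j(b_j/2\pi)$, and its trace against any other $\sigma_j$ is zero. By uniqueness of the Laplace transform,
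\begin{equation}\label{const}
\cE^\lambda_\phi=0\quad\text{for a constant field, every $\lambda$ and every even }\phi.
\end{equation}

Finally write $\sD_0=\sigma_0\Pi_0+\sD_\perp$ and suppose $b_m>0$. On the lowest Landau level $\ker\sD_\perp$ all $\Gamma_j$ equal $1$, and $\sD_0=\Pi_0$. On its complement $\sD_0^2\ge2b_m$. The density of states of $\sD_0$ in $(-\sqrt{2b_m},\sqrt{2b_m})$ is the constant $|\cJ(B_0)|$.

\subsection{Smoothing}\label{s:smooth}

For $a\in\cA(\omega,M)$ and $0<s\le1$ put $F_s=e^{-s^2\Delta}da$, with $\Delta$ the Hodge Laplacian. Then
\begin{equation}\label{smooth}
|F_s-da|\le C\omega(s),\qquad|\nabla^kF_s|\le C\omega(s)s^{-k}\quad(k=1,2).
\end{equation}
To see this at $x$, split $da$ into a form bounded in $C^\infty$ that agrees with $da$ at $x$, and a remainder of size $C\omega(\operatorname{dist}(x,\cdot))$. Then use the Gaussian bounds for the heat kernel and its derivatives, together with $\omega(Ks)\le K\omega(s)$ for $K\ge1$. In particular $e^{-s^2\Delta}a$ provides the smooth approximations needed in Section~\ref{s:inv}.

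For smooth $a$ define
\[
a_s=a-2\int_0^st\,d^*F_t\,dt,\qquad\text{so that}\qquad da_s=F_s,\quad|\partial_sa_s|\le C\omega(s).
\]
After multiplying $\omega$ and $M$ by a fixed constant, \eqref{smooth} gives
\[
a_s\in\cA(\omega_s,M),\qquad\omega_s(t)=\min\{\omega(t),\,t\omega(s)/s\}.
\]

\section{Extension of a resolvent}\label{s:res}

In this section $b_m\le1$ and $b_1\le R$, where $R\ge1$. We fix $0<\kappa\le1$, and \emph{if $\kappa<1$ we require $b_m=1$}. Put $w=(1+|y|^2)^{1/2}$ and $[\sa]=\sup w^{-3}|\sa|$. Let $\theta$ be the indicator function of a ball about the origin, and let $\|\cdot\|_{\mathfrak S_p}$ be the Schatten norms.

\begin{lem}\label{model}
There is $\epsilon_0=\epsilon_0(n)>0$ with the following properties. Let $\phi$ be a Schwartz function and $[\sa]\le K$. The constants depend only on $\phi,K,\theta,n$.

\emph{(i)} Let $\sa$ run through an affine family with directions $\sa_1,\sa_2$, possibly equal, where $[\sa_i]<\infty$. If $\kappa<1$, assume $|d\sa|\le\epsilon_0$ throughout. Then $\theta\phi(\sD_\sa/\kappa)\theta$ is smooth in the parameters in trace norm, and
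\[
\big\|\partial_1\cdots\partial_l\,\theta\phi(\sD_\sa/\kappa)\theta\big\|_{\mathfrak S_1}\le C\kappa R^{m-1}[\sa_1]\cdots[\sa_l],\qquad l=0,1,2.
\]

\emph{(ii)} Let $|d\sa|\le\epsilon_0$. Let $G=\sum_j(E_j\Pi_j+\Pi_jE_j)+E'$ have smooth, compactly supported Hermitian coefficients with
\[
\sqrt R\,(|E|+|\partial E|+|E'|)\le\min\{\epsilon_0,qw^2\}.
\]
Then
\[
\big\|\theta\big[\phi((\sD_\sa+G)/\kappa)-\phi(\sD_\sa/\kappa)\big]\theta\big\|_{\mathfrak S_1}\le C\kappa R^{m-1}q .
\]
\end{lem}

\begin{proof}
For (ii) we bound the derivative along the family $\sD_\sa+tG$, $0\le t\le1$. Let $\sH$ be a member of either family. Let $W$ be a derivative of the family, that is, $\sigma(\sa_i)$ or $G$, and let $[W]$ be $[\sa_i]$ or $q$ respectively.

In case (ii), \eqref{lich} gives $\|\Pi_ju\|\le\|\sD_\sa u\|+C\sqrt R\|u\|$, and hence
\[
\|Gu\|\le C\epsilon_0(\|\sD_\sa u\|+\|u\|).
\]
So $\sH$ is self-adjoint, with graph norm equivalent to that of $\sD_\sa$. In both cases, with $\|u\|_{(p)}=\|\sH w^pu\|+\|w^pu\|$,
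\begin{equation}\label{rel}
\|(\sD_0-i)w^{p-3}u\|\le C_p\|u\|_{(p)},\qquad\|w^{p-3}Wu\|\le C_p[W]\,\|u\|_{(p)}.
\end{equation}

\emph{Step 1: trace norm bounds.} Put $\Sigma=i[\sH,y_0]$, which is $\sigma_0$ or $\sigma_0+2tE_0$, so that $\|\Sigma\|\le2$. For $|\tau|\le\frac14$ put
\[
\sH^\tau=\sH-i\tau\Sigma,
\]
which is formally $e^{-\tau y_0}\sH e^{\tau y_0}$. The derivatives of $\sH^\tau$ along the family, again written $W$, also satisfy \eqref{rel}.

Suppose that $T=(\sH^\tau-z)^{-1}$ exists with $\|T\|\le\Lambda$, where $\Lambda\ge1$. We use the argument of Combes and Thomas \cite{CT}. Conjugation by $(C_p^2\Lambda^2+|y|^2)^{p/2}$, with $C_p$ large, changes $\sH^\tau$ by a multiplication operator of norm at most $1/(2\Lambda)$. The same holds for bounded truncations of this weight. Hence
\begin{equation}\label{ct}
\|Tv\|_{(p)}\le C_p\langle z\rangle\Lambda^{p+1}\|w^pv\|,\qquad p\ge0.
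\end{equation}
Next, the inequality $\|A_1A_2\|_{\mathfrak S_p}^p\le\Tr(A_1^{p/2}A_2^pA_1^{p/2})$ for positive operators and $p\ge2$ \cite{Ar} gives
\[
\|w^{-1}(\sD_0-i)^{-1}\|_{\mathfrak S_{n+1}}^{n+1}\le C\tr(1+\sD_0^2)^{-m-1}(0,0)\le C\prod_j(1+b_j)\le CR^{m-1}.
\]
The middle inequality follows by integrating the trace of \eqref{mehler}, which is at most $Ct^{-1/2}\prod_j(b_j+1/t)$, against $t^me^{-t}$. Together with \eqref{rel} and \eqref{ct} we obtain
\[
\|w^{p-3}WTw^{-p}\|\le C[W]\langle z\rangle\Lambda^{p+1},\qquad
\|w^{p-4}Tw^{-p}\|_{\mathfrak S_{n+1}}\le CR^{\frac{m-1}{n+1}}\langle z\rangle\Lambda^{p+1}.
\]

Now consider
\[
Z^\tau(z)=\theta(\sH^\tau-z)^{-1}(\sH^\tau-i)^{-n}\theta .
\]
By the resolvent identity, an $l$-th derivative of $Z^\tau$ along the family is a sum of products. Each product contains, between the two factors $\theta$, exactly $l$ factors $WT$ and $n+1$ further resolvents. Each factor loses at most four powers of $w$, and the cutoffs absorb these. H\"older's inequality gives
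\begin{equation}\label{Z}
\|\partial_1\cdots\partial_lZ^\tau(z)\|_{\mathfrak S_1}\le C(\langle z\rangle\Lambda)^CR^{m-1}[W_1]\cdots[W_l].
\end{equation}
The same bounds, applied to difference quotients, justify the differentiation.

\emph{Step 2: the case $\kappa=1$.} Take $\tau=0$ and $\Lambda=1+|\operatorname{Im}z|^{-1}$. Insert \eqref{Z} in the Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS} for the function $\phi(s)(s-i)^n$. This proves the lemma for $\kappa=1$, with a constant controlled by a Schwartz seminorm of $\phi$.

\emph{Step 3: the case $\kappa<1$.} Now all $b_j\ge1$ and $|d\sa|\le\epsilon_0$. Since $\Pi_{2j-1}^2+\Pi_{2j}^2\ge\mathsf B_{2j-1,2j}$, formula \eqref{lich} yields
\[
\sD_\sa^2\ge\sum_jb_j(1-\Gamma_j)-C\epsilon_0\ge1-\sigma_0-C\epsilon_0 .
\]
For small $\epsilon_0$ it follows that
\begin{equation}\label{mourre}
\langle\Sigma u,u\rangle\ge\tfrac34\|u\|^2-8\|\sH u\|^2 .
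\end{equation}

Fix $\tau=1/100$, and let $|z|\le4\tau$ with $\operatorname{Im}z\ge0$. Suppose that $u\ne0$ and that $v=(\sH^\tau-z)u$ has $\|v\|\le\frac\tau4\|u\|$. Then $\|\sH u\|\le7\tau\|u\|$, so \eqref{mourre} gives $\langle\Sigma u,u\rangle\ge\frac12\|u\|^2$. Thus
\[
\|v\|\,\|u\|\ge|\operatorname{Im}\langle v,u\rangle|\ge\tfrac\tau2\|u\|^2,
\]
a contradiction. The same argument applies to the adjoint $\sH^{-\tau}-\bar z$. So both operators have inverses of norm at most $4/\tau$.

For $\operatorname{Im}z>2\tau$ we have
\[
\theta(\sH-z)^{-1}(\sH-i)^{-n}\theta=e^{\tau y_0}Z^\tau(z)e^{-\tau y_0}.
\]
Indeed, this holds for imaginary $\tau$ by unitary conjugation, and the right side is holomorphic in $\tau$. By continuation in $z$ it holds for $|z|<4\tau$, $\operatorname{Im}z>0$. In the lower half plane it holds with $-\tau$ in place of $\tau$. For $\phi_1\in C_c^\infty(-\tau,\tau)$, Stone's formula therefore gives
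\[
\theta\phi_1(\sH)\theta=\frac1{2\pi i}\int\phi_1(s)(s-i)^n\big[e^{\tau y_0}Z^\tau(s)e^{-\tau y_0}-e^{-\tau y_0}Z^{-\tau}(s)e^{\tau y_0}\big]ds .
\]
By \eqref{Z}, the required bounds hold for $\phi_1(\sH)$ with $\|\phi_1\|_{L^1}$ in place of $\kappa$.

Take $\phi_1(s)=\phi(s/\kappa)\chi_1(s)$, where $\chi_1\in C_c^\infty(-\tau,\tau)$ equals $1$ near $0$. Then $\|\phi_1\|_{L^1}\le C\kappa$. The remainder $\phi(s/\kappa)(1-\chi_1(s))$ is $O(\kappa^\infty)$ in the Schwartz topology, and Step 2 applies to it.
\end{proof}

\section{Local trace expansion}\label{s:loc}

Let $a\in\cA(\omega,M)$ be smooth, $x\in X$ and $0<\lambda\le\sqrt r$. Put
\[
\mu=\mu(x,\lambda)=\max\{\lambda,\sqrt{b_m(x)}\}\le\sqrt{Mr}.
\]
We call $\lambda$ \emph{admissible at $x$} if
\begin{equation}\label{adm}
r\,\omega(1/\lambda)\le\epsilon\mu^2 .
\end{equation}
Here $\epsilon>0$ is a small constant depending only on $M$ and $(X,g,A_0)$. If $\lambda$ is admissible, so is every larger $\lambda\le\sqrt r$. Let $Q$ be the ball of radius $1/\mu$ about $x$, and let $\|u\|_Q$ be the mean of $|u|$ over $Q$.

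\begin{prop}\label{local}
Let $\phi\in\cP$ and let $\lambda$ be admissible at $x$. The following hold with $C$ depending only on $\phi$, $M$ and $(X,g,A_0)$.
\begin{enumerate}
\item[(a)] $\|e^\lambda_\phi\|_Q\le Cr^{m-1}\lambda\mu^2$.
\item[(b)] $\|e^\lambda_\phi-e^0\|_Q\le Cr^m\lambda\,\omega(1/\mu)$. Here $e^0$ is the density for the constant field $B(x)$ on $\R^n$, which is zero for odd $\phi$.
\item[(c)] If $\phi$ is odd and $\mu=\lambda$, then
\[
\|e^\lambda_\phi\|_Q\le Cr^m\lambda^{-1}\omega(1/\lambda)\big(r\omega(1/\lambda)+b_m(x)\big)+Cr^{m-1/2}.
\]
\item[(d)] If $\phi$ is even, then $\|\cE^\lambda_\phi\|_Q\le Cr^m\omega(1/\mu)$.
\item[(e)] If $\phi$ is even, then $\|\cE^\lambda_\phi\|_Q\le Cr^m\mu^{-2}\big(1+r\omega(1/\mu)^2+\|da\|_{C^2}\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Reduction to $\R^n$.} Put
\[
\kappa=\lambda/\mu,\qquad R=Mr/\mu^2,\qquad\delta=r\mu^{-2}\omega(1/\mu)\le\epsilon .
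\]
By \eqref{adm} and $\omega(s)\ge s$, we have $1/\lambda\le M\epsilon$ and $R\le M\epsilon\lambda$.

Take normal coordinates at $x$, dilated by $\mu$ so that $Q$ becomes the unit ball. Trivialize $S\otimes L$ by radial parallel transport for the full connection, and work with half densities. On $|y|\le4/\kappa$ we then have
\[
\mu^{-1}D=\sD_\sa+G,\qquad B_0=\mu^{-2}B(x),\qquad\sa=\int_0^1t\,\iota_y(\mathsf B(ty)-B_0)\,dt,
\]
where $\mathsf B$ is the rescaled field. By concavity of $\omega$,
\[
|\mathsf B-B_0|\le C\min\{\epsilon,\delta w\}.
\]
The term $G$ comes from the metric and from $A_0$. It has the form in Lemma~\ref{model}(ii), with $|E|\le C\mu^{-2}|y|^2$ and $|\partial E|+|E'|\le C\mu^{-2}|y|$.

Multiply $\sa$ and the coefficients of $G$ by a cutoff $\chi$ at scale $1/\kappa$, equal to $1$ for $|y|\le3/\kappa$ and supported in $|y|<4/\kappa$. Since $\phi\in\cP$, finite propagation speed shows that this does not change the kernel of $\phi(D/\lambda)$ on $Q\times Q$. Now
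\[
[\chi\sa]\le C\delta,\qquad|d(\chi\sa)|\le C\epsilon,\qquad\sqrt R\,\lambda^{-2}\le C\epsilon .
\]
So for small $\epsilon$ both parts of Lemma~\ref{model} apply, with $q=C\sqrt R\mu^{-2}$.

Let $e(\sa)$ and $j(\sa)$ be the density and current of $\sD_\sa$ at scale $\kappa$. A trace norm bound controls the $L^1$ norm of the diagonal of the kernel. Also, the volume density is $1+O(\mu^{-2})$ on $Q$. Hence, in the mean over $Q$,
\begin{equation}\label{red}
e^\lambda_\phi=\mu^ne(\chi\sa)+O(\lambda r^{m-\frac12}/\mu),\qquad
J^\lambda_\phi=\mu^{n-1}j(\chi\sa)+O(r^{m-\frac12}/\mu).
\end{equation}
Note that $r^{m-1/2}/\mu\le Cr^m\mu^{-2}\le Cr^m\omega(1/\mu)$. Using the Euclidean Hodge star in $\cJ(B)$ also costs only $O(r^m\mu^{-2})$ on $Q$.

\emph{Proof of (a), (b), (d).} Apply Lemma~\ref{model}(i) with $l=0,1$ to the family $t\chi\sa$, and note that $\mu^{n-1}R^{m-1}=Cr^{m-1}\mu^2$. For (d) use also \eqref{const} and $|\cJ(\mathsf B)-\cJ(B_0)|\le CR^{m-1}\delta$ on the unit ball.

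\emph{Proof of (c).} Here $\kappa=1$. Let $e(t,u)$ be the density for the potential $t\chi\sa$ over the constant field obtained from $B_0$ on multiplying $b_m$ by $u$. Then $e(0,u)=0$. We claim that $\partial_te(0,0)=0$.

At $u=0$ the constant field has a kernel of dimension at least three. Consider the linear response of the density to a perturbation $\cos(\xi\cdot y+\vartheta)\,v$, where $v$ is a constant covector. It is invariant under translations orthogonal to $\xi$. Choose a vector in the kernel that is orthogonal to $\xi$ and $v$. The reflection along this vector preserves the field and the perturbation, so it reverses the sign of the response. But it moves each point orthogonally to $\xi$, so it also preserves the response. The response is therefore zero. Fourier inversion for $\chi\sa$ converges in the norm $[\,\cdot\,]$, and the claim follows.

Thus $e(1,1)$ is bounded by the suprema of $\partial_t^2e$ and $\partial_t\partial_ue$. By Lemma~\ref{model}(i) their sum is at most $CR^{m-1}\delta(\delta+b_m(x)/\lambda^2)$ in the mean. With \eqref{red} this is (c).

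\emph{Proof of (e).} For any $\sa'$ with $[\sa']<\infty$ define
\[
\cL\sa'=\frac d{dt}\Big|_{t=0}\Big(j(t\sa')-\cJ(B_0+t\,d\sa')\textstyle\int\phi\Big).
\]
The derivative exists in $L^1_{\rm loc}$, by Lemma~\ref{model}(i) applied at scale $1$ to the function $\phi(\cdot/\kappa)$. The map $\cL$ is linear and commutes with translations. The value of $\cL\sa'$ near a point depends only on $d\sa'$ within distance $1/\kappa$. By \eqref{const}, $\cL\sa'=0$ if $d\sa'$ is constant.

More is true:
\begin{equation}\label{affine}
\cL\sa'=0\quad\text{if $d\sa'$ is affine.}
\end{equation}
To prove this, let $\sa'$ be homogeneous quadratic. A translation changes $d\sa'$ by a constant field, so $\cL\sa'$ is constant. The map $y\mapsto-y$ conjugates $\sD_{t\sa'}$ to $-\sD_{-t\sa'}$. Since $\phi$ is even, it follows that $\cL\sa'$ is an odd function. Hence it vanishes.

Write $\sa=\sa^{(2)}+\sa^{(3)}$, where $\sa^{(2)}$ is the quadratic Taylor polynomial. By \eqref{affine} and locality, $\cL(\chi\sa)=\cL(\chi\sa^{(3)})$ on the unit ball. Expand $j(t\chi\sa)$ and $\cJ$ to first order. The remainders are $O(R^{m-1}\delta^2)$, by Lemma~\ref{model}(i) with $l=2$. With \eqref{red} we obtain, in the mean over $Q$,
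\begin{equation}\label{second}
\cE^\lambda_\phi=\mu^{n-1}\cL(\chi\sa^{(3)})+O\big(r^m\mu^{-2}(1+r\omega(1/\mu)^2)\big).
\end{equation}
Finally, with $\delta_2=r\mu^{-4}(1+\|da\|_{C^2})$ we have $[\chi\sa^{(3)}]\le C\delta_2$, and $|d\sa^{(3)}|\le C\delta_2$ on the unit ball. Lemma~\ref{model}(i), applied to $t\chi\sa^{(3)}$ for small $t$, bounds the mean of $\cL(\chi\sa^{(3)})$ by $CR^{m-1}\delta_2$. This proves (e).
\end{proof}

To pass from means to integrals we use Vitali's covering lemma. Suppose that every $x$ is the centre of a small ball $Q_x$ with $\|u\|_{Q_x}\le\inf_{Q_x}v$. Choose a subcover whose balls become disjoint when shrunk by a factor five. This gives $\int_X|u|\le C\int_Xv$.

\section{\label{s:asy}Asymptotics of spectral invariants}

We begin by integrating Proposition~\ref{local} along the smoothing of Section~\ref{s:smooth}.

\begin{lem}\label{flow}
Let $\phi\in\cP$ be even, and let $1/\nu\le s_1\le1$ with $r\omega(s_1)\le K\nu^2$. Suppose that, for every $a_s$ with $s\le s_1$, the scale $\lambda$ is admissible at every point for the modulus $\omega$, and $\mu\ge\nu$. Then
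\[
\int_0^{s_1}\|r\partial_sa_s\|_\infty\|\cE^\lambda_\phi[a_s]\|_{L^1}\,ds
\le C_Kr^{m+1}\nu^{-2}\Big(\nu\,\omega(1/\nu)^2+\int_{1/\nu}^{s_1}\frac{\omega(s)^2}{s^2}\,ds\Big).
\]
\end{lem}

\begin{proof}
Recall that $|\partial_sa_s|\le C\omega(s)$. For $s\le1/\nu$, part (d) gives $\|\cE^\lambda_\phi\|_{L^1}\le Cr^m\omega(1/\nu)$. For $s\ge1/\nu$, part (e) with the modulus $\omega_s$ and \eqref{smooth} give
\[
\|\cE^\lambda_\phi\|_{L^1}\le Cr^m\nu^{-2}\Big(\frac{r\omega(s)^2}{\nu^2s^2}+\frac{\omega(s)}{s^2}\Big)\le C_Kr^m\nu^{-2}\frac{\omega(s)}{s^2}.\qedhere
\]
\end{proof}

If $\nu$ is a fixed multiple of $\sqrt r$, the bound in the lemma is $O(r^mI_\omega(h))$, because $\omega(t)^2/t\le2\int_t^{2t}\omega(s)^2s^{-2}ds$.

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{smooth} there are constants $s_1,c_0>0$ such that $b_m\ge c_0r$ for all $a_s$ with $s\le s_1$. Fix a constant $\lambda\ge1$ with $\omega(1/\lambda)\le\epsilon c_0$. For $r\ge\lambda^2$ it is admissible everywhere for all these forms, and $\mu\asymp\sqrt r$.

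By (a), $\Tr\phi(D/\lambda)=O(r^m)$ for each $\phi\in\cP$. Taking for $\phi$ a majorant of $1_{[-c,c]}$, and then $\varphi_+$, we get
\begin{equation}\label{IR}
N(-ch,ch)=O(r^m),\qquad\eta-\eta^\lambda=O(r^m).
\end{equation}

The form $a_{s_1}$ has a field bounded in $C^2$. Replace its coupling constant $r$ by $\rho\in[0,r]$. For $\rho\ge\lambda^2$, part (e) and \eqref{var} give $\frac d{d\rho}\eta^\lambda=O(\rho^{m-1})$. For $\rho\le\lambda^2$ this derivative is bounded. So $\eta^\lambda[a_{s_1}]=O(r^m)$. By \eqref{var} and Lemma~\ref{flow} with $\nu=\sqrt{c_0r}$,
\[
\eta^\lambda[a]-\eta^\lambda[a_{s_1}]=O(r^mI_\omega(h)).
\]
This proves the bound on $\eta_h$. The special cases follow on estimating $I_\omega$.

For \eqref{weyl}, Section~\ref{s:flat} gives $e^0=\lambda|\cJ(B(x))|\int\phi+o(r^m)$, since the energies $|s|\ge\sqrt{b_m}$ contribute $O(r^{-\infty})$. By (b),
\[
r^{-m}\Tr\phi(D/\lambda)\longrightarrow\lambda V\textstyle\int\phi,\qquad\phi\in\cP .
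\]
The convergence is uniform over our class of forms, so it also holds for non-smooth $a$. Put $c'=c/\lambda$. The function $1_{(-c',c')}(s)$ differs from $\frac12(f(s+c')-f(s-c'))$ by at most $\varphi_+(s+c')+\varphi_+(s-c')$. The former of these two functions lies in $\cP$ and has integral $2c'$. So \eqref{weyl} holds with $C=2\lambda V\int\varphi_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $\omega(s)=Ms^\alpha$ and $r$ large. Let $\lambda$ run over the numbers $2^{-j}\sqrt r$, $j\ge0$, and let $\lambda_1$ be the least one with $r\omega(1/\lambda)\le\epsilon\lambda^2$. Then
\[
\lambda_1\asymp r^{1/(2+\alpha)},\qquad\lambda_1^{1-\alpha}\asymp r^\gamma,
\]
and every $\lambda\ge\lambda_1$ is admissible everywhere for every form in $\cA(\omega,M)$. By \eqref{dyadic},
\[
\eta=\eta^{\sqrt r}+\sum_{\lambda_1\le\lambda<\sqrt r}\Tr\varphi(D/\lambda)+\Tr\big[\sgn D-f(D/\lambda_1)\big].
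\]
We show that each of the three terms is $O(r^{m+\gamma})$.

\emph{High energies.} Apply (b) with $a=0$, modulus $s$, and $\lambda^2$ in place of $r$. It gives $\Tr\varphi(D_{A_0}/\lambda)=O(\lambda^{2m})$, so $\eta^{\sqrt r}[0]=O(r^m)$ by \eqref{dyadic}. Along the path $ta_1$, $0\le t\le1$, part (e) gives $\|\cE^{\sqrt r}_\psi\|_{L^1}=O(r^{m-1})$. So $\eta^{\sqrt r}[a_1]=O(r^m)$ by \eqref{var}. Lemma~\ref{flow}, with $s_1=1$ and $\nu=\sqrt r$, now gives
\[
\eta^{\sqrt r}[a]=O(r^mI_\omega(h)).
\]
This is $O(r^{m+\gamma})$, since $\frac12-\alpha<\gamma$, and $\gamma>0$ unless $\alpha=1$.

\emph{Low energies.} Fix $x$, and let $\lambda_0\le\lambda_1$ be the least of our scales that is admissible at $x$. For $\lambda_0\le\lambda\le\lambda_1$,
\[
\epsilon\mu(x,\lambda)^2\ge r\omega(1/\lambda_1)\ge C^{-1}\lambda_1^2 .
\]
So all these $\mu(x,\lambda)$ are comparable to $\mu(x,\lambda_1)\ge\lambda_1$. We may therefore use for all of them the smallest ball $Q$, that of $\lambda_1$. Since $\lambda_0/2$ is not admissible, $\mu(x,\lambda_0)^2\le Cr\lambda_0^{-\alpha}$. Hence (a) gives
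\begin{equation}\label{low}
\|e^{\lambda_0}_\phi\|_Q\le Cr^m\lambda_0^{1-\alpha}\le Cr^{m+\gamma},\qquad\phi\in\cP .
\end{equation}
Taking for $\phi$ a majorant of $1_{[-c,c]}$, and covering $X$, we obtain $N(-ch,ch)=O(r^{m+\gamma})$.

Next write
\[
\sgn s-f(s/\lambda_1)=\big[\sgn s-f(s/\lambda_0)\big]+\sum_{\lambda_0\le\lambda<\lambda_1}\varphi(s/\lambda).
\]
The density of the first term is dominated by $e^{\lambda_0}_{\varphi_+}$, to which \eqref{low} applies. By (b), the density of the sum has mean at most $Cr^m\lambda_1^{-\alpha}\sum\lambda\le Cr^{m+\gamma}$. Covering $X$ again, we get $\Tr[\sgn D-f(D/\lambda_1)]=O(r^{m+\gamma})$.

\emph{Intermediate energies, $\alpha<1$.} Let $\lambda=2^j\lambda_1$, and put $s_\lambda=(\lambda^2/r)^{1/\alpha}\in[1/\lambda,1]$. Part (b) with the modulus $\omega_{s_\lambda}$ gives
\[
|\Tr\varphi(D[a_{s_\lambda}]/\lambda)|\le Cr^ms_\lambda^{\alpha-1}.
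\]
Since $\int\varphi'=0$, the $s$-derivative of $\Tr\varphi(D[a_s]/\lambda)$ is $\int_X\langle r\partial_sa_s,\cE^\lambda_{\varphi'}\rangle$. Apply Lemma~\ref{flow} with $\nu=\lambda$ and $s_1=s_\lambda$. We have $\log(\lambda s_\lambda)\le C(1+j)$, and so
\[
|\Tr\varphi(D/\lambda)|\le C(1+j)\big(r^{m+1}\lambda^{-1-2\alpha}+r^ms_\lambda^{\alpha-1}\big).
\]
Both terms in the last bracket are $O(r^{m+\gamma})$ at $j=0$ and decrease geometrically in $j$. So the sum over $j$ is $O(r^{m+\gamma})$.

\emph{Intermediate energies, $\alpha=1$.} Use (b) if $b_m(x)\ge\lambda^2$, and (c) otherwise. This gives $\|e^\lambda_\varphi\|_Q\le Cr^mv_\lambda(x)$, where
\[
v_\lambda=\min\{\lambda b_m^{-1/2},\,b_m\lambda^{-2}\}+r\lambda^{-3}+r^{-1/2}.
\]
On $Q$ the function $b_m$ varies by at most $Cr/\mu\le C\epsilon\mu^2$. Hence $v_\lambda(x)\le C\inf_Qv_\lambda$, and
\[
|\Tr\varphi(D/\lambda)|\le Cr^m\int_Xv_\lambda .
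\]
At each point, the sum of $v_\lambda$ over $\lambda_1\le\lambda<\sqrt r$ is bounded by a constant. This completes the proof.
\end{proof}

\subsection{Sharpness for contact forms}

The examples use the helical forms
\[
\varpi_k=\cos(ky_0)\,dy_{2m-1}+\sin(ky_0)\,dy_{2m},\qquad
\varpi_k\wedge d\varpi_k=-k\,dy_0\wedge dy_{2m-1}\wedge dy_{2m}.
\]
Let $B_*=r\sum_jdy_{2j-1}\wedge dy_{2j}$ on $\R^n$. Let $\cL_*$ be the linearization of $\cE^\lambda_\psi$ with respect to the potential at the field $B_*$. This is the map $\cL$ of Section~\ref{s:loc}, without the rescaling.

\begin{lem}\label{helix}
For fixed $\lambda$, $1\le k\le\sqrt r$ and $r\to\infty$,
\[
\langle\varpi_k,\cL_*\varpi_k\rangle=\frac{2r^{m-1}}{(2\pi)^{m+1}}\,\frac{k^3}{k^2+2r}+O(r^{m-3}k^3).
\]
\end{lem}

\begin{proof}
The left side is constant, by invariance under transversal translations and screw motions. So we may compute it as a trace per unit volume. By Lemma~\ref{model}, up to $O(r^{-\infty})$ we may replace $\lambda^{-1}\psi(\cdot/\lambda)$ by its product $\psi_1$ with an even cutoff supported in $|\xi|<\frac12\sqrt r$.

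Let $W=\sigma(\varpi_k)$, let $P$ be the projection onto $\ker\sD_\perp$, and let $dP_\xi$ be the spectral measure of $\Pi_0$ on the range of $P$. Since $W$ anticommutes with $\sigma_0$, we have $PWP=0$. The resolvent of $\sD_0$ on the range of $1-P$ is holomorphic near the support of $\psi_1$. So the Helffer--Sj\"ostrand formula gives
\[
\frac d{dt}\Big|_{t=0}\psi_1(\sD_0+tW)=Y+Y^*,\qquad Y=\int\psi_1(\xi)(\xi-\sD_0)^{-1}W\,dP_\xi .
\]
If $v$ is a transversal zero mode, then $Wv=e^{-iky_0}v'$, where $v'=\sigma_{2m-1}v$. This vector satisfies $\sigma_0v'=-v'$, $\sD_\perp^2v'=2rv'$ and $PW\sD_\perp v'=0$. Writing $(\xi-\sD_0)^{-1}=(\xi+\sD_0)(\xi^2-\sD_0^2)^{-1}$, we find
\[
PWY=-\int\frac{k\,\psi_1(\xi)}{k^2+2r-2k\xi}\,dP_\xi .
\]
Since $Y=YP$ and $\psi_1$ is even, the trace per unit volume of $W(Y+Y^*)$ is
\[
-\frac{2r^m}{(2\pi)^{m+1}}\int\frac{k\,\psi_1(\xi)\,d\xi}{k^2+2r-2k\xi}
=-\frac{4r^m}{(2\pi)^{m+1}}\frac k{k^2+2r}+O(r^{m-3}k^3).
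\]
From this we must subtract the pairing of $\varpi_k$ with the variation of $2\cJ$, which is $-2kr^{m-1}/(2\pi)^{m+1}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(1)]
Reversing $y_0$ if necessary, assume that the chart is positive. Fix a cube $U$ in it. Choose $\zeta\in C_c^\infty(U;[0,1])$ equal to $1$ on a concentric cube of nearly the same volume. For large $K$ put
\[
k_j=K^j,\qquad\beta_j=k_j^{-1-\alpha}\zeta\varpi_{k_j},\qquad
a^{(j)}=a_*+\sum_{1\le i\le j}\beta_i,\qquad a=a^{(\infty)}.
\]
If $K$ is large in terms of $\zeta$, then $|\nabla^p\beta_j|\le Ck_j^{p-1-\alpha}$ for $p\le3$. Here and below $C$ is independent of $\zeta$, $\lambda$ and $K$. Thus $a$, the $a^{(j)}$ and the segments between them are bounded in $C^{1,\alpha}$ and lie within $CK^{-\alpha}$ of $a_*$ in $C^1$. In particular they are contact forms.

Fix a large constant $\lambda$, admissible for all these forms. Let $U'$ be the set of points whose $4/\lambda$-neighbourhood lies in $\{\zeta=1\}$. By the choice of $\zeta$ and $\lambda$ we can make $|U\setminus U'|$ as small as we like. We choose $K$ after $\zeta$ and $\lambda$, and take $r=k_J^2$ with $J\to\infty$.

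Let $j\le J$, $k=k_j$ and $a'=a^{(j-1)}+t\beta_j$, where $0\le t\le1$. Then $\|da'\|_{C^1}\le Ck^{1-\alpha}$ and $\|da'\|_{C^2}\le Ck^{2-\alpha}$. So (e) gives, at every point,
\begin{equation}\label{layer}
\|\cE^\lambda_\psi[a']\|_Q\le Cr^{m-1}k^{2-\alpha}.
\end{equation}
We claim that at points of $U'$
\begin{equation}\label{bulk}
\big\|\cE^\lambda_\psi[a']-trk^{-1-\alpha}\cL_*\varpi_k\big\|_Q\le CK^{-\alpha}r^{m-1}k^{2-\alpha}.
\end{equation}
Start from \eqref{second}. There are three errors, and each is bounded by the right side of \eqref{bulk}.
\begin{itemize}
\item The error in \eqref{second} itself is $O(r^{m-1}k^{2-2\alpha})$.
\item The map $\cL$ there is taken at the field $B(x)$, and $|B(x)-B_*|\le CK^{-\alpha}r$. By Lemma~\ref{model}(i) with $l=2$, replacing $B(x)$ by $B_*$ costs $O(K^{-\alpha}r^{m-1}k^{2-\alpha})$.
\item The part of $\sa^{(3)}$ coming from the $\beta_i$ with $i<j$ contributes $O(r^{m-1}k_{j-1}^{2-\alpha})$.
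\end{itemize}
By locality and \eqref{affine}, the part coming from $t\beta_j$ contributes exactly $trk^{-1-\alpha}\cL_*\varpi_k$. This proves \eqref{bulk}.

Insert \eqref{bulk} on $U'$, \eqref{layer} on $U\setminus U'$, and Lemma~\ref{helix} into \eqref{var}. For large $r$ and some $c_1=c_1(n)>0$ we get
\[
\eta^\lambda[a^{(j)}]-\eta^\lambda[a^{(j-1)}]\ge r^mk_j^{1-2\alpha}\big(c_1|U'|-C|U\setminus U'|-CK^{-\alpha}\big).
\]
With our choices the last bracket is at least $\frac12c_1|U|$.

For the tail, $\|a-a^{(J)}\|_\infty\le Ck_{J+1}^{-1-\alpha}$. Apply \eqref{var} and (d) on the segment from $a^{(J)}$ to $a^{(J')}$, and let $J'\to\infty$. This gives
\[
|\eta^\lambda[a]-\eta^\lambda[a^{(J)}]|\le CK^{-1-\alpha}r^mk_J^{1-2\alpha}.
\]
Finally $\eta^\lambda[a_*]$ and $\eta-\eta^\lambda$ are $O(r^m)$, by Theorem~\ref{T1} and \eqref{IR}. Altogether
\[
\eta_h\ge\tfrac14c_1|U|\,r^m\sum_{j\le J}k_j^{1-2\alpha}-O(r^m).
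\]
The sum is at least $r^{1/2-\alpha}$, and for $\alpha=\frac12$ it equals $\log r/(2\log K)$.
\end{proof}

\subsection{Sharpness for degenerate forms}

Fix a chart and a cube $U$ in it. Let $a_*=\sum_{j<m}f_j\,dg_j$, where $f_j,g_j\in C^\infty(X)$ agree with $y_{2j-1},y_{2j}$ on $U$. Then $(da_*)^m=0$ on all of $X$, so $b_m\equiv0$.

\begin{proof}[Proof of Theorem~\ref{T3}(2)]
Take $0\ne\zeta\in C_c^\infty(U)$, and put
\[
k=Kr^{1/(2+\alpha)},\qquad\beta=k^{-1-\alpha}\zeta\varpi_k .
\]
Then $a_*+\beta$ is bounded in $C^{1,\alpha}$, uniformly in $r,K\ge1$. We apply \eqref{aps} to the path $a_*+t\beta$. Since $(da_*)^m=0$ and $\beta\wedge(d\beta)^2=0$,
\[
\int_0^1\mathcal C\,dt=\frac{r^{m+1}}{2(2\pi)^{m+1}(m-1)!}\int_X\beta\wedge d\beta\wedge(da_*)^{m-1}+O(r^m).
\]
The first term has absolute value $c_1K^{-1-2\alpha}r^{m+\gamma}$, with $c_1>0$ independent of $K$.

The perturbation $r\sigma(\beta)$ has norm at most $\lambda=CK^{-1-\alpha}r^{1/(2+\alpha)}$. So the spectral flow and the kernels at both ends are bounded by the number of eigenvalues of $D[a_*]$ in $[-\lambda,\lambda]$. Since $a_*$ is smooth and $r^{1/3}\ll\lambda\ll\sqrt r$, the scale $\lambda$ is admissible for $a_*$, with $\mu=\lambda$. By (a), this number is at most
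\[
Cr^{m-1}\lambda^3\le CK^{-3-3\alpha}r^{m+\gamma}.
\]
Fix $K$ so large that the Chern--Simons term dominates. By Theorem~\ref{T2} we have $\eta(D[a_*])=O(r^m)$, and hence $|\eta(D[a_*+\beta])|\ge c_0r^{m+\gamma}$ for large $r$. Dividing the form by a fixed constant, and multiplying $r$ by it, gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(3)]
Let the chart be Euclidean. Write $y'=(y_0,y_{2m-1},y_{2m})$ and $y''=(y_1,\dots,y_{2m-2})$.

We first construct a quasimode on $\R^3$, using cylindrical coordinates $(\rho,\vartheta,z)$. For $b\ge1$ choose a one form $\sa_b$, supported in a fixed cube and with $\|\sa_b\|_{C^2}\le Cb$, such that
\[
\sa_b=\tfrac b2\big((\rho-2)\,dz-z\,d\rho\big)+\tfrac12d\vartheta\qquad\text{for }(\rho-2)^2+z^2\le1 .
\]
Let $\sigma_x,\sigma_y,\sigma_z$ be the Pauli matrices. The substitution $u=\rho^{-1/2}e^{-i\vartheta\sigma_z/2}v$, with $v$ antiperiodic in $\vartheta$, turns the Dirac operator on this solid torus into
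\[
\sigma_x\Pi_\rho+\sigma_z\Pi_z+\rho^{-1}\sigma_y\big(-i\partial_\vartheta+\tfrac12\big).
\]
This annihilates $e^{-i\vartheta/2}e^{-b((\rho-2)^2+z^2)/4}v_0$, for a suitable eigenvector $v_0$ of $\sigma_y$. Cutting off inside the solid torus gives a quasimode with relative error $Ce^{-c_1b}$.

Now put $b=K\log r$ and $\ell=(b/r)^{1/(2+\alpha)}$. In a cube $U_1\subset U$ define
\[
\beta=(r\ell)^{-1}\zeta(y'')\sum_\nu\sa_b\big((y'-y'_\nu)/\ell\big).
\]
Here the $y'_\nu$ are $\asymp\ell^{-3}$ lattice points for which the supports are disjoint, and $\zeta$ is a cutoff equal to $1$ on a smaller cube. For large $r$ we have $|\nabla^p\beta|\le C\ell^{1+\alpha-p}$, $p\le2$. So $\|\beta\|_{C^{1,\alpha}}\le C$, with $C$ independent of $U_1$.

Where $\zeta=1$, the operator with potential $r(a_*+\beta)$ separates into a part in $y'$ and a part in $y''$. The latter has a constant field of strength $r$. Its Gaussian zero modes, cut off at distance $\sqrt{b/r}$, give $\asymp(r/b)^{m-1}$ disjointly supported quasimodes with error $C\sqrt r\,e^{-c_1b}$. Taking products, we obtain at least $c(U_1)(r/b)^{m+\gamma}$ quasimodes with disjoint supports. For large $K$ their errors are $o(1)$.

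The supports have diameter $o(1)$. So after multiplying each quasimode by a plane wave, the connection $A_0$ adds only $o(1)$ to its error. By the min-max principle, and since $\gamma<1$,
\[
N(-ch,ch)\ge r^{m+\gamma}(\log r)^{-m-1}
\]
for all large $r$ and every form that equals $a_*+\beta$ on $U_1$.

Carry out this construction in a sequence of disjoint cubes, with sufficiently large parameters $r_j\to\infty$. The resulting perturbations have disjoint supports, are bounded in $C^{1,\alpha}$ and tend to zero in $C^1$. Adding them all to $a_*$ gives the required form.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} H. Araki, \emph{On an inequality of Lieb and Thirring}, Lett. Math. Phys. 19 (1990).

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry III}, Math. Proc. Cambridge Philos. Soc. 79 (1976).

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 2004.

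\bibitem{BF} J.-M. Bismut and D. S. Freed, \emph{The analysis of elliptic families II}, Comm. Math. Phys. 107 (1986).

\bibitem{Ch} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973).

\bibitem{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973).

\bibitem{DL} X. Dai and Y. Li, \emph{Asymptotic spectral flow}, arXiv:2207.04811.

\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem{ES} L. Erd\H os and J. P. Solovej, \emph{Uniform Lieb--Thirring inequality for the three dimensional Pauli operator with a strong non-homogeneous magnetic field}, Ann. Henri Poincar\'e 5 (2004).

\bibitem{Iv} V. Ivrii, \emph{Sharp spectral asymptotics for operators with irregular coefficients III}, arXiv:math/0510326.

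\bibitem{Mi} S. Mikkelsen, \emph{Sharp semiclassical spectral asymptotics for local magnetic Schr\"odinger operators on $\R^d$ without full regularity}, arXiv:2309.03716.

\bibitem{Mo} E. Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. 78 (1981).

\bibitem{S14} N. Savale, \emph{Asymptotics of the eta invariant}, Comm. Math. Phys. 332 (2014).

\bibitem{S17} N. Savale, \emph{Koszul complexes, Birkhoff normal form and the magnetic Dirac operator}, Anal. PDE 10 (2017); arXiv:1511.08545.

\bibitem{S18} N. Savale, \emph{A Gutzwiller type trace formula for the magnetic Dirac operator}, Geom. Funct. Anal. 28 (2018).

\bibitem{S22} N. Savale, \emph{Hyperbolicity, irrationality exponents and the eta invariant}, arXiv:2009.07549.

\bibitem{T1} C. H. Taubes, \emph{The Seiberg--Witten equations and the Weinstein conjecture}, Geom. Topol. 11 (2007).

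\bibitem{T2} C. H. Taubes, \emph{Asymptotic spectral flow for Dirac operators}, Comm. Anal. Geom. 15 (2007).

\bibitem{Ts} C.-J. Tsai, \emph{Dirac spectral flow on contact three manifolds I, II}, arXiv:1307.4604, arXiv:1307.4605.

\end{thebibliography}

\end{document}
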